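\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathbf D}
\newcommand{\Os}{\mathscr O}
\newcommand{\Ms}{\mathscr M}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniform finiteness for affinoid spaces]{A uniform finiteness result for affinoid spaces.\\ Superlevel sets and increasing retractions}
\author{Claude}
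\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of J.~Poineau states that, for a function $f$ on an affinoid space $X$, the connected components of $\{|f|\ge\eps\}$ change at only finitely many values of $\eps$. We prove that the whole homotopy type changes at most $N$ times, where $N$ depends on $X$ but not on $f$. Moreover, the sets $\{|f|\ge\eps\}$, for all $f$ and all $\eps$ together, have finitely many homotopy types. No assumption is made on the ground field or on the singularities of $X$. The proof constructs a retraction onto a finite complex along which no analytic function decreases in absolute value. For connected components, we determine the optimal bound.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In complex geometry, the ambient space does not control the shape of the set where a function is large. On the closed unit disc, the inequality $|z^m-1|\ge 3/2$ defines a set with $m$ connected components. Our purpose is to show that the opposite holds over a complete ultrametric field $k$: an affinoid space bounds the topology of all such sets at once. Analytic spaces are taken in the sense of V.~Berkovich \cite{Be1}.

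Our starting point is the main theorem of J.~Poineau's article \cite[th\'eor\`eme~2]{P1}. Let $X$ be a $k$-affinoid space, and let $R_X\subset\R_+^*$ be the divisible group generated by the nonzero spectral norms of functions on $X$. For each function $f$, Poineau cuts $\R_+$ at finitely many points of $R_X\cup\{0\}$ so that the geometric connected components of $\{|f|\ge\eps\}$ do not vary on the resulting intervals. We replace components by homotopy types, and we bound the number of intervals independently of $f$.

\begin{thmintro}\label{uniform}
Let $k$ be a complete ultrametric field and $X$ a nonempty $k$-affinoid space. There is an integer $N$, depending only on $X$, with the following properties.
\begin{enumerate}[a)]
\item Let $f_1,\dots,f_n\in\Os(X)$, with $n\ge1$, and put $V_\eps=\{\max_j|f_j|\ge\eps\}$. There are elements $a_0<\dots<a_p$ of $R_X\cup\{0\}$, with $p<N$, such that the inclusion $V_\eps\subset V_{\eps'}$ is a homotopy equivalence whenever $\eps'\le\eps$ lie in the same one of the intervals
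$$[0,a_0],\ (a_0,a_1],\ \dots,\ (a_{p-1},a_p],\ (a_p,+\infty).$$
\item As $n$, the functions $f_j$ and the numbers $\eps_j\ge0$ vary arbitrarily, the sets
\begin{equation}\tag{$*$}
V=\bigcup_{1\le j\le n}\{x\in X : |f_j(x)|\ge\eps_j\}
\end{equation}
have at most $2^N$ homotopy types, each that of a finite simplicial complex.
\end{enumerate}
\end{thmintro}

The valuation may be trivial, and $X$ need not be strict, reduced or algebraizable. One obtains the statements on geometric connected or irreducible components by applying the theorem to $X\hat\otimes_k\hat{\bar k}$ or to its normalization.

Let us compare with earlier work. Poineau's theorem extended a result of A.~Abbes and T.~Saito \cite[5.1]{AS}. In \cite{P2}, he generalized it to the components of the sets $\{|f|\le r|g|\}$. E.~Hrushovski and F.~Loeser \cite[chapter~14]{HL} obtained homotopy equivalences when the space and the function are algebraic. Their finiteness theorems apply to definable families, hence to functions of bounded degree. In Theorem~\ref{uniform}, the function ranges over the whole algebra $\Os(X)$. To our knowledge, this uniformity is new even for smooth spaces.

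It depends on the direction of the inequality. If $0<|\varpi|<1$ and $f=\prod_{i=1}^m(T-\varpi^i)$, the number of components of the subset $\{|f|\le\eps\}$ of the unit disc changes $m-1$ times. The next result explains the asymmetry.

\begin{thmintro}\label{retraction}
Assume that the valuation of $k$ is nontrivial and that $X$ is strictly $k$-affinoid. There are a compact subset $\Sigma\subset X$, with a finite triangulation, and a strong deformation retraction $(H_t)_{t\in[0,1]}$ of $X$ onto $\Sigma$ such that:
\begin{enumerate}[a)]
\item for every $f\in\Os(X)$ and $x\in X$, the function $t\mapsto|f(H_t(x))|$ is nondecreasing;
\item every set of the form $(*)$ has a strong deformation retraction onto a subcomplex of $\Sigma$.
\end{enumerate}
One may also require $H$ to preserve the absolute values of finitely many given functions.
\end{thmintro}

Retractions satisfying a) were constructed by Berkovich \cite[\S5]{Be2} for polystable formal models. Property b) comes from the convexity of $\log|f|$ on the cells of $\Sigma$, which is familiar for normal crossing models \cite[3.2.2]{MN}. We use no formal model here.

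Our integer $N$ is not explicit. For connected components, however, the best bound can be found. The key observation, that every component of $\{|f|\ge\eps\}$ meets the Shilov boundary of $X$, is due to Poineau \cite[proposition~1.2]{P2}. We only add a count and an example.

\begin{thmintro}\label{sharp}
Suppose that the Shilov boundary of $X$ has $s\ge1$ points. For every $f\in\Os(X)$, there is a partition of the above form, with at most $2s-1$ points $a_i$, on whose intervals the inclusions between the sets $\{|f|\ge\eps\}$ are bijective on $\pi_0$. The bound $2s-1$ is attained for every $s$.
\end{thmintro}

The proof of the first two theorems occupies four sections. We borrow its general plan from \cite[chapter~11]{HL}: fibre the space in curves, move points by enlarging discs, lift this motion to a finite cover where the cover does not branch, and treat the base by induction.

The first section studies the fibres of a finite cover. It gives a criterion for lifting homotopies, a way of carrying monotonicity and convexity up to the cover, and a finite family of functions separating the fibres. In the second, we confine all the branching, wild or not, by means of one \emph{monic} polynomial. Since its zero locus is finite over the base, the motion along the fibres is continuous everywhere and no blowing up is needed. The third section carries out the induction. The fourth deduces Theorems~\ref{uniform} and~\ref{retraction}.

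The last section proves Theorem~\ref{sharp}. It also treats compact spaces and intersections of superlevel sets, for which we prove uniformity only in cohomology.

\section{Fibres of a finite cover}

In the first three sections, the valuation of $k$ is nontrivial, and we fix $\varpi\in k$ with $0<|\varpi|<1$. Put $A_d=k\{T_1,\dots,T_d\}$ and $\D^d=\Ms(A_d)$. Gauss norms are written $\|\cdot\|$.

A \emph{large field} is an algebraically closed, spherically complete extension $K$ of $k$ with $|K^*|=\R_+^*$. Two complete extensions of a complete field containing $k$ embed, over that field, in a common large field. A \emph{geometric point} is a point with values in a large field. We write $D(a,r)$ for the closed disc over $K$ of centre $a$ and radius $r$, and $\eta_{a,r}$ for its maximal point. Every point of $\D_K$ is of the form $\eta_{a,r}$, with $a\in K^\circ$ and $r\in[0,1]$.

\begin{defi}
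A \textbf{cover} of $\D^d$ is a space $Z=\Ms(C)$, where $C$ is the integral closure of $A_d$ in a finite normal extension of $\Frac A_d$. Its \textbf{group} $G$ is the automorphism group of the extension. The cover is \textbf{Galois} if the extension is.
\end{defi}

The algebra $C$ is finite over $A_d$ \cite[6.1.2]{BGR}, and $G$ is transitive on geometric fibres. Let $Y\to\D^d$ be a morphism, where $Y$ is affinoid over $k$ or over a complete extension of $k$. The base change $\pi\colon Z_Y\to Y$ is then the topological quotient by $G$. In particular it is open and closed, and the function
$$\nu(y)=\#\pi^{-1}(y)$$
is lower semicontinuous.

Suppose that $Z$ is Galois of degree $n$. For $f\in\Os(Z_Y)$, the polynomial
$$\chi_f(S)=\prod_{g\in G}(S-f\circ g)=S^n+c_1(f)S^{n-1}+\dots+c_n(f)$$
has coefficients in $\Os(Y)$. To see this, write $f=\sum\alpha_jf_j$ with $\alpha_j\in\Os(Y)$ and $f_j\in C$, and treat the $\alpha_j$ as indeterminates. Let $\lambda_{f,1}(y)\ge\dots\ge\lambda_{f,n}(y)$ be the absolute values of its roots at $y$. They are the numbers $|f(gz)|$, $g\in G$, for any $z$ above $y$. They are continuous in $y$ and are computed from the $|c_j(f)(y)|$ by the Newton polygon. In particular,
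\begin{equation}\label{max}
\max_{z\in\pi^{-1}(y)}|f(z)|=\max_j|c_j(f)(y)|^{1/j}.
\end{equation}

We begin with the lifting of homotopies.

\begin{lem}\label{lift}
A path in $Y$ along which $\nu$ is nonincreasing has a unique lift with any prescribed origin. If all the paths of a homotopy starting at the identity of a compact subset $\Gamma\subset Y$ have this property, their lifts form a continuous homotopy of $\pi^{-1}(\Gamma)$.
\end{lem}

\begin{proof}
Let $\gamma$ be such a path, and put $E=\{(t,z):\pi(z)=\gamma(t)\}$. By semicontinuity, there are $0=\tau_0<\dots<\tau_m=1$ such that $\nu\circ\gamma$ is constant on each $[\tau_i,\tau_{i+1})$. Over such an interval, $E$ is a trivial covering. Each sheet has a limit at $\tau_{i+1}$, because its set of limit points is nonempty, connected and finite. Hence lifts exist and are unique forward in time, from any starting time. By transitivity of $G$, the lifts starting at time $0$ cover $E$.

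We check continuity at $(t_0,z)$, taking for $\gamma$ the path of $\pi(z)$. Choose $t_1\ge t_0$ such that $[0,t_1]$ is a neighbourhood of $t_0$ in $[0,1]$ and $\nu\circ\gamma$ is constant on $[t_0,t_1]$. For $\zeta$ above $\gamma(t_0)$, let $E_\zeta$ be the union of the graphs over $[0,t_1]$ of the lifts passing through $\zeta$ at time $t_0$. These compact sets partition $E|_{[0,t_1]}$. Choose disjoint open neighbourhoods $O_\zeta$ of them in $[0,t_1]\times\pi^{-1}(\Gamma)$.

Let $\zeta$ be the point such that $(0,z)\in E_\zeta$. For $z'$ near $z$, the graph of the lift issued from $z'$ lies in the union of these neighbourhoods, by compactness. It starts in $O_\zeta$, so it stays there. Its value at $t$ can therefore accumulate only at $\zeta$ when $(t,z')$ tends to $(t_0,z)$.
\end{proof}

The following remark will be used twice. For $x\in\R_+^m$, let $\mu_j$ be the number of distinct nonzero coordinates of $x$ that are at most $x_j$. With the convention $0^0=1$, we have
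\begin{equation}\label{rearr}
y^\mu<x^\mu\quad\text{for every rearrangement $y\ne x$ of $x$.}
\end{equation}
Indeed, $y^\mu$ is the product, over the distinct nonzero coordinates $\lambda$ of $x$, of the factors $\prod_{j:\,x_j\ge\lambda}y_j$. Each factor is largest at $y=x$, and they are all largest only there.

\begin{lem}\label{sheets}
Suppose that $Z$ is Galois. Let $U\subset\Os(Z_Y)$ be finite, and let $\gamma\colon\Pi\to Y$ be a continuous map from a connected space. Assume that:
\begin{enumerate}[a)]
\item the functions $|u|$, $u\in U$, separate the points of each fibre above $\gamma(\Pi)$;
\item for each $u\in U$, the equalities holding among $\lambda_{u,1}(\gamma(s)),\dots,\lambda_{u,n}(\gamma(s)),0$ do not depend on $s$.
\end{enumerate}
Then the pull-back of $\pi$ to $\Pi$ is a disjoint union of graphs of continuous lifts of $\gamma$. Along each lift $\tilde\gamma$, every $|u|$ equals one of the $\lambda_{u,l}\circ\gamma$. Moreover, there is $e\in\Os(Z_Y)$ such that $|e|\circ\tilde\gamma$ is a product of nowhere vanishing functions $\lambda_{u,l}\circ\gamma$ and, for every $f\in\Os(Z_Y)$,
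\begin{equation}\label{peak}
|f(\tilde\gamma(s))|=\lim_{M\to\infty}|e(\tilde\gamma(s))|^{-M}\max_j|c_j(fe^M)(\gamma(s))|^{1/j}.
\end{equation}
\end{lem}

\begin{proof}
By b), each condition $|u(z)|=\lambda_{u,l}(\gamma(s))$ is open and closed on the pull-back. Impose one such condition for each $u$. The resulting set, if nonempty, maps onto $\Pi$ because the projection is open and closed. It maps injectively by a). This proves the first two assertions.

Each $g\tilde\gamma$ is again one of these lifts. So the exponent $\mu$ attached above to the vector $(|u(g\tilde\gamma(s))|)_{g\in G}$ is independent of $s$. Put $e_u=\prod_g(u\circ g)^{\mu_g}$ and $e=\prod_ue_u$. By \eqref{rearr} and a), the maximum of $|e|$ on the fibre of $\gamma(s)$ is attained only at $\tilde\gamma(s)$. Now apply \eqref{max} to $fe^M$.
\end{proof}

Formula \eqref{peak} will carry monotonicity and convexity from $Y$ to $Z_Y$, for all functions at once. To use it we need separating functions. The next result is a version with parameters of a theorem of A.~Ducros on extensions of Gauss valuations \cite{Du}. We derive it from the following case of the stability theorem \cite[theorem~1.1]{Ku}. If $K_0$ is an algebraically closed valued field of any rank, then $K_0(T)$ with a Gauss valuation is defectless. Thus the degree of any finite extension of its henselization is the product of its ramification index and its residue degree.

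\begin{prop}\label{sep}
Let $R$ be a $k$-algebra which is a domain and over which every monic polynomial splits. Let $F\in R[T,\Theta]$ be monic in $\Theta$. There is a finite set $U\subset R[T,\Theta]$ with the following property. For every large field $K$, every $k$-homomorphism $\varphi\colon R\to K$ and every $r>0$, one of the functions $|u^\varphi|$, $u\in U$, is injective on the set of points of the curve $F^\varphi=0$ above $\eta_{0,r}$.
\end{prop}

\begin{proof}
Suppose that each finite set $U$ has a counterexample $(K_U,\varphi_U,r_U)$. Choose an ultrafilter on the set of all $U$ which contains $\{U:u\in U\}$ for every $u$. Let $K$ and $E$ be the ultraproducts of the valued fields $K_U$ and $(K_U(T),\eta_{0,r_U})$. Let $\varphi$ and $r$ be the classes of $(\varphi_U)$ and $(r_U)$. The field $K_0=\Frac\varphi(R)$ is algebraically closed, and $E$ induces on $E_0=K_0(T)$ the Gauss valuation of radius $r$.

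For $E'=E_0$ or $E$, call \emph{place over $E'$} a residue field of $E'[\Theta]/(F^\varphi)$ together with an extension of the valuation. Places correspond to the monic irreducible factors of $F^\varphi$ over the henselization $E'^h$. Since the valuation is nontrivial, two distinct places over $E_0$ differ on some unit of $E_0[\Theta]/(F^\varphi)$. A suitable product of powers of these units takes pairwise distinct values at all the places over $E_0$. Clearing denominators, we may take it to be the image of some $u\in R[T,\Theta]$.

For $U\ni u$, the counterexample has two distinct points with the same value of $|u|$. Their ultraproducts are two distinct places over $E$ inducing the same place over $E_0$. Hence some irreducible factor of $F^\varphi$ over $E_0^h$ becomes reducible over $E^h$. Let $m$ be its degree and $y$ one of its roots, and put $L=E_0^h(y)$. We obtain a contradiction by showing that $E^h(y)$ has residue degree at least $m$ over $E^h$.

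Choose $\rho\in K$ with $|\rho|=r$, in $K_0$ if possible, and let $t$ be the residue of $T/\rho$. The residue field $\tilde E$ is the ultraproduct of the fields $\tilde K_U(t)$. An irreducible polynomial $\Phi\in\tilde K[t,S]$, monic in $S$, stays irreducible in $\tilde E[S]$, by \L o\'s's theorem and Gauss's lemma. It is therefore enough to find such a $\Phi$, of degree $m$ in $S$, with a root in the residue field of $E^h(y)$.

Suppose that $\rho\in K_0$. The group $|E_0^*|$ is divisible, so $[\tilde L:\tilde K_0(t)]=m$ by the stability theorem. This extension is simple, since $\tilde K_0(t)$ has degree of imperfection at most $1$. Take for $\Phi$ the minimal polynomial of a generator integral over $\tilde K_0[t]$. It stays irreducible over $\tilde K$ because $\tilde K_0$ is algebraically closed.

Suppose that $r\notin|K_0^*|$. Then $\tilde E_0=\tilde K_0$, so $L/E_0^h$ has ramification index $m$. The group $|L^*|/|K_0^*|$ is torsion free and contains $r^\Z$ with index $m$. It is thus generated by $r^{1/m}$. Scaling by $K_0^*$, we find $v\in L$ such that $v^m/T$ has residue $1$. The residue of $v/\rho^{1/m}$ is then a root of $\Phi=S^m-t$.
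\end{proof}

\section{Confining the branching}

Throughout this section, $Z=\Ms(C)$ is a Galois cover of $\D^d$, with $d\ge1$, of group $G$ and degree $n$. We fix a finite subset $\Ec$ of $C$. We write $A=A_{d-1}$, $B=\D^{d-1}$ and $T=T_d$, so that $\D^d=B\times\D$. Our first task is to make $Z$ algebraic in the variable $T$.

\begin{lem}\label{alg}
After an automorphism of $\D^d$, there are a monic $P_0\in A^\circ[T]$ divisible by $T$, and a primitive element $\theta\in C$ with minimal polynomial $F\in A^\circ[T,\Theta]$, such that:
\begin{enumerate}[a)]
\item the discriminant $\Delta$ of $F$, and each nonzero $c_j(f)$ with $f\in\Ec$, is the product of a unit of $A_d$ and a monic divisor of $P_0$;
\item the ring $C_0=C\cap A[T,\theta,1/P_0]$ generates the $A_d$-module $C$;
\item for $u_1,\dots,u_m\in C_0$, the polynomial $\prod_g(S-\sum_j\Lambda_j\,u_j\circ g)$ in the variables $S,\Lambda_j$ has coefficients in $A[T]$.
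\end{enumerate}
\end{lem}

\begin{proof}
Choose a power-bounded primitive element $\theta_0\in C$, with minimal polynomial $F_0\in A_d^\circ[\Theta]$ and discriminant $\Delta_0\neq0$. After an automorphism, $\Delta_0$ and the nonzero $c_j(f)$ are units times Weierstrass polynomials in $T$ \cite[5.2.2 and 5.2.4]{BGR}. Let $P_0$ be the product of $T$ and of these polynomials. Divide the coefficients of $F_0$ by $P_0^2$ and truncate the quotients. This gives a monic $F\in A^\circ[T][\Theta]$ of degree $n$ with
$$F\equiv F_0\pmod{\varpi\Delta_0^2A_d^\circ[\Theta]}.$$
Its discriminant is a unit times $\Delta_0$, whence a).

The element $\delta=\partial_\Theta F_0(\theta_0)$ divides $\Delta_0$ in the $\varpi$-adically complete ring $A_d^\circ[\theta_0]$. Over this ring we may therefore write
$$F(\theta_0+\delta x)=\delta^2\bigl(\varpi c+(1+\varpi c')x+x^2q(x)\bigr).$$
Hensel's lemma gives a root $\theta=\theta_0+\delta x$ of $F$ with $x$ divisible by $\varpi$. At a point where $\Delta_0\ne0$, we have $|(\delta x)\circ g|<|\delta\circ g|\le|\theta_0\circ g-\theta_0\circ g'|$ for $g'\ne g$. So the conjugates of $\theta$ are distinct, and $F$ is its minimal polynomial.

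If $f\in C$, then $P_0f\in A_d[\theta]$, since $\Delta$ divides $P_0$. Weierstrass division gives $P_0f=\sum_j(q_jP_0+r_j)\theta^j$, with $q_j\in A_d$ and $r_j\in A[T]$. Thus $f-\sum q_j\theta^j\in C_0$, which proves b). The coefficients in c) are symmetric in the roots of $F$, so they lie in $A_d\cap A[T,1/P_0]$. This ring is $A[T]$, by uniqueness in Weierstrass division.
\end{proof}

We keep these data. Away from $P_0=0$, the space $Z$ is the \'etale cover defined by $F=0$. For a geometric point $b\in B(K)$, let $Z_b\to\D_K$ be the fibre above $b$, and let $\nu_b(a,r)$ be its number of points above $\eta_{a,r}$.

\begin{defi}
Let $K$ be a large field. A triple $(b,a,r)\in B(K)\times K^\circ\times(0,1]$ is \textbf{bad} if $P_0(b,\cdot)$ has no zero in $D(a,r)$ and $\nu_b(a,s)<\nu_b(a,r)$ for some $s\in[0,r]$.
\end{defi}

We first detect bad triples by polynomials which need not be monic.

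\begin{lem}\label{detect}
There is a finite set $\Qc\subset A[T]$ such that, for every bad triple $(b,a,r)$, one of the polynomials $Q(b,\cdot)$, $Q\in\Qc$, is nonzero and has a zero in $D(a,r)$.
\end{lem}

\begin{proof}
Let $\alpha$ be a variable, and let $R$ be the integral closure of $A[\alpha]$ in an algebraic closure of its fraction field. Proposition~\ref{sep}, applied to $F(\alpha+T,\Theta)$, gives a set $U$. Each $u\in U$ acts on the free $R[T]$-module $R[T,\Theta]/(F(\alpha+T,\Theta))$, with a characteristic polynomial in $R[T,S]$. Let $z_1,\dots,z_m\in R$ be all the coefficients of these polynomials, and put $R_1=A[\alpha][z_1,\dots,z_m]$. Choose monic equations of the $z_l$ over $A[\alpha]$. Let $\Qc$ be the set of their coefficients, with $\alpha$ renamed $T$.

A homomorphism $\varphi\colon R_1\to K$ above $(b,a')$ extends to $R$. For $s>0$, the number $\nu_b(a',s)$ is therefore the largest number of distinct absolute values of roots of one of our characteristic polynomials at $\eta_{0,s}$. It depends only on $s$ and on the $|\varphi(z_l)|$.

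Let $(b,a,r)$ be a bad triple for which the conclusion fails. Every $|Q(b,\cdot)|$ is then constant on $D(a,r)$. The algebra $R_1$ defines a finite surjective morphism $W\to D(a,r)$. On $W$, the $|z_l|$ take finitely many values, so they are constant on connected components. The images of the components are Zariski closed, so one of them is the whole disc. It follows that, for each $s>0$, the number $\nu_b(a',s)$ is independent of $a'\in D(a,r)(K)$.

Take $u\in K[T,\Theta]$ such that $|u|$ is injective above $\eta_{a,r}$. The coefficients of its characteristic polynomial lie in $K[T]$. Choose $a'\in D(a,r)(K)$ such that the nonzero ones do not vanish on the open disc of centre $a'$ and radius $r$. Their absolute values at $\eta_{a',s}$, for $0<s\le r$, are the same as at $\eta_{a,r}$. Hence
$$\nu_b(a,s)=\nu_b(a',s)\ge\nu_b(a,r).$$
Finally $\nu_b(a,0)=n$, since $P_0(b,a)\ne0$. So the triple is not bad, a contradiction.
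\end{proof}

To pass to a monic polynomial, we need two estimates. We give $B(K)$ the distance $|b-b'|=\max_j|b_j-b'_j|$. Elements of $A^\circ$ are $1$-Lipschitz, so automorphisms of $B$ are isometries. The distance to the empty set is taken to be $1$.

\begin{lem}\label{krasner}
There is an integer $N_0$ with the following property. Let $(b,a,r)$ be bad, and put $w=|\varpi P_0(b,a)|\in(0,|\varpi|]$. Then $r>w^{N_0}$, and $(b',a,r)$ is bad for every $b'\in B(K)$ with $|b-b'|\le w^{N_0}$.
\end{lem}

\begin{proof}
We use Krasner's lemma in the following form. Let $E$ be a complete field, and let $F_1,F_2\in E^\circ[\Theta]$ be monic of the same degree, with $\|F_1-F_2\|<|\operatorname{disc}F_1|^2$. Newton's method gives a Galois equivariant bijection between their roots, so they have the same number of irreducible factors.

Since $\Delta$ divides $P_0$, we have $|\Delta|\ge c|P_0|$ on $\D^d$ for some $c>0$. Choose $N_0\ge2$ such that $x^{N_0}<(cx)^2$ for $0<x\le|\varpi|$. On $D(a,r)$, the function $|\Delta(b,\cdot)|^2$ is constant and exceeds $w^{N_0}$.

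If $r\le w^{N_0}$, compare $F(b,T,\Theta)$ with the split polynomial $F(b,a,\Theta)$ at each point of the disc. We find that $\nu_b=n$ on the whole disc, which is absurd. If $|b-b'|\le w^{N_0}$, then $P_0(b',\cdot)$ has no zero in the disc. Comparing $F(b,T,\Theta)$ with $F(b',T,\Theta)$ gives $\nu_b=\nu_{b'}$ there.
\end{proof}

The second estimate is a \L ojasiewicz inequality. We include a proof, by the method of projection used for polynomials in \cite{JKS}.

\begin{lem}\label{loj}
Let $q_1,\dots,q_m\in A$ have zero locus $B_1$. There are $c>0$ and $M\ge1$ such that $\max_i|q_i(b)|\ge c\dist(b,B_1(K))^M$ for every large field $K$ and every $b\in B(K)$.
\end{lem}

\begin{proof}
An ideal contains a product of prime ideals containing it. So we may assume that the $q_i$ generate a nonzero prime ideal $\mathfrak p$. After an automorphism, $A/\mathfrak p$ is a finite extension of some $A_l$ \cite[6.1.2/1]{BGR}. Embed it in the algebra $C_1$ of a cover of $\D^l$, with group $G_1$, and let $t_j\in C_1$ be the image of $T_j$. For a suitable power $q$ of the characteristic exponent, the polynomial
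$$\Phi=\prod_{g\in G_1}\Bigl(\sum_{j>l}\Lambda_j(T_j-t_j\circ g)\Bigr)^q$$
lies in $A[\Lambda]$. Its coefficients lie in $\mathfrak p$, because of the factor $g=1$.

Extend $(b_1,\dots,b_l)$ to a homomorphism $C_1\to K$. Its conjugates give points $b_g\in B_1(K)$ with the same first $l$ coordinates as $b$. By multiplicativity of the Gauss norm,
$$\|\Phi(b,\cdot)\|=\prod_g|b-b_g|^q\ge\dist(b,B_1(K))^{q\,\#G_1}.\qedhere$$
\end{proof}

\begin{thm}\label{monic}
There is a monic multiple $P\in A[T]$ of $P_0$ such that, whenever $P(b,\cdot)$ has no zero in a disc $D(a,r)\subset\D_K$, the function $s\mapsto\nu_b(a,s)$ is nonincreasing on $[0,r]$.
\end{thm}

\begin{proof}
We prove the following by noetherian induction on the Zariski closed subset $B_1$ of $B$: there is a monic polynomial in $A[T]$ whose value at $b$ has a zero in $D(a,r)$, for every bad triple $(b,a,r)$ with $b\in B_1(K)$. The theorem follows on taking $B_1=B$ and multiplying by $P_0$.

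The polynomial $1$ works for the empty set. Taking products, we may assume that $B_1$ is irreducible. Let $Q$ be the product of those elements of $\Qc$ that do not vanish identically over $B_1$. Then
$$B_2=\{b\in B_1:Q(b,\cdot)=0\}$$
is a proper closed subset of $B_1$. Let $P_2$ be a monic polynomial that works for $B_2$. Choose $N_1\ge N_0$ such that $\|P_2\|x^{N_1}<x^{N_0\deg P_2}$ for $0<x\le|\varpi|$.

We use two facts on polynomials $p,p'\in K[T]$. First, $|p(\eta_{a,r})|\ge\|p\|\,r^{\deg p}$. Second, if $|(p-p')(\eta_{a,r})|<|p(\eta_{a,r})|$, then $p$ and $p'$ have the same number of zeros in $D(a,r)$. Let $(b,a,r)$ be bad, with $b\in B_1(K)$, and let $w$ be as in Lemma~\ref{krasner}.

Suppose that some $b'\in B_2(K)$ satisfies $|b-b'|\le w^{N_1}$. Then $(b',a,r)$ is bad, so $P_2(b',\cdot)$ has a zero in $D(a,r)$. Moreover,
$$\|P_2(b,\cdot)-P_2(b',\cdot)\|\le\|P_2\|w^{N_1}<r^{\deg P_2}\le|P_2(b',\eta_{a,r})|.$$
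So $P_2(b,\cdot)$ has a zero there too.

Otherwise, Lemma~\ref{loj} applied to $B_2$ gives $\|Q(b,\cdot)\|\ge w^{N_2}$, where $N_2$ does not depend on the triple. Fix $N_3>N_2+N_0\deg Q$. Then
$$|Q(b,\eta_{a,r})|\ge w^{N_2+N_0\deg Q}>w^{N_3}=|(\varpi P_0)^{N_3}(b,\eta_{a,r})|.$$
By Lemma~\ref{detect}, $Q(b,\cdot)$ has a zero in $D(a,r)$. Hence so does $(Q+(\varpi P_0)^{N_3})(b,\cdot)$.

The monic polynomial $P_2\cdot(P_0^{N_3}+\varpi^{-N_3}Q)$ therefore works for $B_1$.
\end{proof}

Note that some roots of $P$ may lie outside the unit disc.

\section{Increasing retractions}

We first describe the structure that our skeleta will carry. A subset of $\R_+^m$ is \emph{monomial} if it is a Boolean combination of sets $\{\alpha x^\mu\le\beta x^{\mu'}\}$, with $\alpha,\beta\in|k|$ and $\mu,\mu'\in\N^m$. A map is \emph{piecewise monomial} if its graph is monomial. The \emph{strata} of $\R_+^m$ are the sets $(\R_+^*)^I\times\{0\}$. A \emph{cell} is a nonempty monomial subset of a stratum whose logarithm is a relatively open convex polyhedron. A nonnegative function $\psi$ on a cell is \emph{log-convex} if $\psi(x^{1-t}y^t)\le\psi(x)^{1-t}\psi(y)^t$ for $0<t<1$. This property is stable under products, positive powers, finite maxima and pointwise limits.

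On each stratum, taking logarithms turns monomial sets into semilinear sets with rational slopes. The following facts are therefore standard.
\begin{itemize}
\item Monomial sets are stable under projection and closure. Piecewise monomial surjections have piecewise monomial sections.
\item Given finitely many monomial sets and piecewise monomial functions, there is a finite partition into cells, compatible with the sets, on whose cells each function is zero or log-affine.
\item A continuous function which at each point equals one of finitely many piecewise monomial functions is piecewise monomial. Indeed, on suitable cells these functions are continuous, and any two are equal or everywhere distinct.
\end{itemize}

\begin{lem}\label{quotient}
Let a finite group act on a compact monomial set by piecewise monomial homeomorphisms. There is a continuous piecewise monomial map whose fibres are the orbits.
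\end{lem}

\begin{proof}
Embedding the set by $x\mapsto(gx)_g$, we may assume that the group permutes the $m$ coordinates. Take the functions $\max_g(gx)^\mu$, for $\mu\in\{0,\dots,m\}^m$, and suppose that they agree at $x$ and $y$. The exponents in $\{0,1\}^m$ determine the product of the $l$ largest coordinates for every $l$. So $y$ is a rearrangement of $x$. The exponent of \eqref{rearr} then shows that $gy=x$ for some $g$.
\end{proof}

\begin{defi}
Let $Y$ be a strictly $k$-affinoid space. A homotopy on a subset of $Y$ is \textbf{increasing} if $|f|$ is nondecreasing along its paths for every $f\in\Os(Y)$. A \textbf{convex skeleton} of $Y$ is a compact subset $\Sigma$, identified homeomorphically with a monomial set, such that:
\begin{itemize}
\item[(S1)] for every $f\in\Os(Y)$ and $\eps\in|k^*|$, the function $\max(|f|,\eps)$ is piecewise monomial on $\Sigma$;
\item[(S2)] there is a finite partition of $\Sigma$ into cells on which all the functions $|f|$, $f\in\Os(Y)$, are log-convex.
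\end{itemize}
\end{defi}

The partition in (S2) does not depend on $f$. To check (S2), it is enough to cover $\Sigma$ by the images of finitely many cells under piecewise monomial maps $\gamma$ such that all the $|f|\circ\gamma$ are log-convex. One then takes a section, and cells on which it is log-affine with values in a single one of the given cells.

\begin{thm}\label{induction}
Let $Z$ be a cover of $\D^d$ with group $G$, and let $\Ec\subset\Os(Z)$ be finite. There is a $G$-equivariant increasing strong deformation retraction of $Z$ onto a convex skeleton $\Sigma$, on which $G$ acts by piecewise monomial maps. It can be chosen so that, for every $f\in\Ec$, the function $|f|$ is constant along the paths and piecewise monomial on $\Sigma$.
\end{thm}

\begin{proof}
We use induction on $d$. If $d=0$, then $Z$ is a point. Let $d\ge1$. The map from $Z$ to its maximal separable subcover is a homeomorphism, and a fixed power of every function on $Z$ comes from that subcover. We may thus assume that $Z$ is Galois, and use the notation of Lemma~\ref{alg} and Theorem~\ref{monic}.

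\medskip\noindent\emph{Step 1: a cover of the base.}
Let $\bar A$ be the integral closure of $A$ in an algebraic closure of $\Frac A$. Let $a_0=0,a_1,\dots,a_m\in\bar A$ be the distinct roots of $P$. We form a finite set $U$ of $\bar A$-linear combinations of elements of $C_0$. For each $i$, it contains:
\begin{itemize}
\item the elements $u(T-a_i,\theta)$, where $u$ runs through the set given by Proposition~\ref{sep} for $F(a_i+T,\Theta)\in\bar A[T,\Theta]$;
\item the elements $f-\xi$, where $f$ runs through a finite subset of $C_0$ generating $C$, and $\xi\in\bar A$ through the roots of $\chi_f|_{T=a_i}$.
\end{itemize}
Choose a cover $B'=\Ms(A')$ of $B$, with group $G'$, such that $A'$ contains all the elements of $\bar A$ just used. Enlarge $U$ to make it $G'$-stable. Put
$$Y=B'\times\D,\qquad Z'=Z\times_BB',\qquad\pi\colon Z'\to Y.$$
The actions of $G$ and $G'$ on $Z'$ commute, and $Z=Z'/G'$ topologically. We regard $U$ as a subset of $\Os(Z')$. By Lemma~\ref{alg}~c), the $c_j(u)$, for $u\in U$, lie in $A'[T]$.

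Write $f^{[j]}$ for the $j$-th divided derivative of $f$ in $T$. For $b\in B'$ with $|a_i(b)|\le1$ and $r\in[0,1]$, define $\sigma_i(b,r)\in Y$ by
\begin{equation}\label{sigma}
|f(\sigma_i(b,r))|=\max_j|f^{[j]}(a_i)(b)|\,r^j\qquad(f\in A'[T]).
\end{equation}
The maps $\sigma_i$ are continuous. Let $\Gamma$ be the union of their images, a compact set.

The functions $|u|$, $u\in U$, separate the points of each fibre of $\pi$ above $\Gamma$. Indeed, take a homomorphism $\bar A\to K$ above $b$. The corresponding fibre above $\eta_{a_i,r}\in\D_K$ maps onto $\pi^{-1}(\sigma_i(b,r))$. Its points are separated by the functions of the first kind if $r>0$, and by those of the second kind if $r=0$.

\medskip\noindent\emph{Step 2: the vertical homotopy.}
For $y\in Y$ and $s\in[0,1]$, define $y*s\in Y$ by
\begin{equation}\label{inflate}
|f(y*s)|=\max_j|f^{[j]}(y)|\,s^j.
\end{equation}
If $(b,a)$ is a geometric point above $y$, then $y*s$ is the image of $\eta_{a,s}$. This operation is continuous, and $(y*s)*s'=y*\max(s,s')$. Put
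$$\rho(y)=\min_i|(T-a_i)(y)|\le1,\qquad v_t(y)=y*\min(t,\rho(y)).$$
The homotopy $v$ is $G'$-equivariant and preserves every $|T-a_i|$. It satisfies $v_{t'}\circ v_t=v_{t'}$ for $t\le t'$, and it is a strong deformation retraction of $Y$ onto $\Gamma$. We claim that it lifts to an increasing homotopy of $Z'$.

Let $z\in Z'$, with image $y$. Choose a geometric point $\bar z$ above $z$, with image $(b,a)\in B'(K)\times K^\circ$. We still write $Z_b$ and $\nu_b$ for the fibre above $b$ and its counting function. By Theorem~\ref{monic}, $\nu_b(a,s)$ is nonincreasing for $s<\rho(y)$. By semicontinuity, it is so on $[0,\rho(y)]$. By Lemma~\ref{lift}, the path $s\mapsto\eta_{a,s}$ has a unique lift $c\colon[0,\rho(y)]\to Z_b$ issued from $\bar z$.

Fix $0<t<\rho(y)$ and put $\beta=D(a,t)$. Theorem~\ref{monic} applies to every centre of $\beta$. So Lemma~\ref{lift} lifts the contraction $(s,x)\mapsto x*(st)$ of $\beta$. We obtain a continuous retraction of $\pi^{-1}(\beta)$ onto the finite set $\pi^{-1}(\eta_{a,t})$. The preimage $\Omega$ of $c(t)$ is open and closed. It contains $c([0,t])$, and $c(t)$ is its only point above $\eta_{a,t}$.

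Given $f\in\Os(Z')$, apply \eqref{max} to the analytic function on $\pi^{-1}(\beta)$ that equals $f$ on $\Omega$ and $0$ elsewhere. Every function on $\beta$ has its largest absolute value at $\eta_{a,t}$. Hence $|f|\le|f(c(t))|$ on $\Omega$. It follows that $|f|\circ c$ is nondecreasing on $[0,\rho(y))$, and on $[0,\rho(y)]$ by continuity.

By uniqueness of lifts, $c$ is compatible with extensions of $K$. So the image of $c(\min(t,\rho(y)))$ in $Z'$ depends only on $z$ and $t$. This defines a $G$-equivariant map $\pi^{-1}(y)\to\pi^{-1}(v_t(y))$, which is onto by transitivity. Thus $\nu(y)\ge\nu(v_t(y))$ for all $y$ and $t$. Since $v_{t'}\circ v_t=v_{t'}$, the function $\nu$ is nonincreasing along the paths of $v$. Lemma~\ref{lift} now lifts $v$ to $Z'$. The lifted paths are the images of the paths $c$, which proves the claim.

\medskip\noindent\emph{Step 3: the horizontal homotopy.}
Let $\Ec'\subset A'$ be the finite set consisting of the differences $a_i-a_{i'}$ and of the Taylor coefficients $c_j(u)^{[l]}(a_i)$, for $u\in U$. The induction hypothesis for $(B',\Ec')$ gives a homotopy $H'$ and a convex skeleton $\Sigma_{B'}$. Put
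$$h_t(\sigma_i(b,r))=\sigma_i(H'_t(b),r).$$
The right side is defined because $H'$ preserves $|a_i|=|a_i-a_0|$. The equality $\sigma_i(b,r)=\sigma_{i'}(b',r')$ means that $b=b'$, $r=r'$ and $|(a_i-a_{i'})(b)|\le r$. These conditions are preserved by $H'$. So $h$ is well defined on $\Gamma$. It is continuous, since a continuous surjection between compact spaces is a quotient map. It is a $G'$-equivariant strong deformation retraction of $\Gamma$ onto
$$\Sigma_Y=\bigcup_i\sigma_i(S_i\times[0,1]),\qquad S_i=\{b\in\Sigma_{B'}:|a_i(b)|\le1\}.$$

By \eqref{sigma} and the density of $A'[T]$ in $\Os(Y)$, the homotopy $h$ is increasing. By the choice of $\Ec'$, it preserves the $|T-a_i|$ and the $|c_j(u)|$, hence the $\lambda_{u,l}$. Lemma~\ref{sheets} therefore applies to each of its paths. It shows that $\nu$ is constant along them, so $h$ lifts to $\pi^{-1}(\Gamma)$. In \eqref{peak}, the factor $|e|$ is constant and the other factor is nondecreasing. So the lift is increasing.

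Performing the two lifted homotopies in succession, we obtain an increasing strong deformation retraction of $Z'$ onto $\Sigma'=\pi^{-1}(\Sigma_Y)$. It is $G\times G'$-equivariant by uniqueness of lifts.

\medskip\noindent\emph{Step 4: the skeleton of $Y$.}
Embed $\Sigma_Y$ by the projection to $\Sigma_{B'}$ and the functions $|T-a_{i'}|$. At $\sigma_i(b,r)$, these take the values $\max(r,|(a_i-a_{i'})(b)|)$, which together with $b$ determine the point. So $\Sigma_Y$ becomes a monomial set. The maps $\sigma_i$, the action of $G'$ and the functions $\lambda_{u,l}$ are piecewise monomial.

Conditions (S1) and (S2) may be checked on polynomials $f\in A'[T]$. Indeed, log-convexity passes to limits, and $\max(|f|,\eps)$ is unchanged when $f$ is modified by a function bounded by $\eps$. Since $r\le1$, we have
$$\max(|f(\sigma_i(b,r))|,\eps)=\max_j\max(|f^{[j]}(a_i)(b)|,\eps)\,r^j,$$
whence (S1). Partition $S_i$ into cells $\Pi$ on which all functions of $A'$ have log-convex absolute value. By \eqref{sigma}, $|f|\circ\sigma_i$ is log-convex on $\Pi\times\{0\}$, $\Pi\times(0,1)$ and $\Pi\times\{1\}$. This gives (S2).

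\medskip\noindent\emph{Step 5: the skeleton of $Z'$.}
Embed $\Sigma'$ by $\pi$ and the functions $|u\circ g|$, for $u\in U$ and $g\in G$. Refine the partition (S2) of $\Sigma_Y$ so that, on each cell, the $\lambda_{u,l}$ are zero or log-affine and satisfy condition b) of Lemma~\ref{sheets}. By that lemma, $\Sigma'$ is the union of the images of finitely many piecewise monomial lifts of cells. It is thus a monomial set, on which $G\times G'$ acts by piecewise monomial maps. In \eqref{peak}, the factor $|e|^{-M}$ is log-affine and the other factor is log-convex. This proves (S2) for $\Sigma'$.

Let $f\in\Os(Z')$ and $\eps\in|k^*|$. Replacing $|c_j(f)|$ by $\max(|c_j(f)|,\eps^j)$ does not alter the part of the Newton polygon that gives the roots larger than $\eps$. So the functions $\max(\lambda_{f,l},\eps)$ are piecewise monomial on $\Sigma_Y$. The continuous function $\max(|f|,\eps)$ equals one of them at each point of $\Sigma'$, whence (S1).

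Let $f\in\Ec$. Units of $A_d$ have constant absolute value. By Lemma~\ref{alg}~a), each $|c_j(f)|$ is thus, on $Y$, a constant times a product of functions $|T-a_i|$. So the $\lambda_{f,l}$ are preserved by $v$ and $h$, and are piecewise monomial on $\Sigma_Y$. By continuity, $|f|$ is constant along the lifted paths and piecewise monomial on $\Sigma'$.

\medskip\noindent\emph{Step 6: descent.}
The homotopy descends to $Z=Z'/G'$, and retracts it onto $\Sigma=\Sigma'/G'$. By Lemma~\ref{quotient}, $\Sigma$ is a monomial set in such a way that $\Sigma'\to\Sigma$ is piecewise monomial. All the required properties follow by pulling functions back to $Z'$.
\end{proof}

\section{Proof of the main theorems}

It remains to turn convexity into finiteness. The cells are not bounded in logarithmic coordinates, so some care is needed near their frontier $\partial\Pi=\bar\Pi\setminus\Pi$.

Call a finite partition of a compact monomial set into cells a \emph{stratification} if each frontier is a union of cells. These cells then have smaller dimension. Every finite partition into cells can be refined to a stratification. To do so, treat the strata of $\R_+^m$ by decreasing dimension. In each, use the faces of an arrangement of logarithmic hyperplanes, chosen compatible with the given cells and with the closures of the faces already constructed.

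\begin{lem}\label{collapse}
Let $\Sigma$ be a stratified compact monomial set. Let $V\subset\Sigma$ be a closed semialgebraic subset such that $\Pi\setminus V$ is convex in logarithmic coordinates for every cell $\Pi$. Let $\Sigma(V)$ be the union of the cells contained in $V$. Then $\Sigma(V)$ is closed, and it is a strong deformation retract of $V$.
\end{lem}

\begin{proof}
If a cell lies in $V$, so does its frontier. Hence $\Sigma(V)$ is closed. We remove from $V$ the cells not contained in $V$, one at a time, by decreasing dimension. When the turn of $\Pi$ comes, all the cells having $\Pi$ in their frontier have been removed. It is therefore enough to find a strong deformation retraction of $V\cap\bar\Pi$ onto $V\cap\partial\Pi$, and to extend it by the identity. We may assume that $\dim\Pi>0$. Choose $x_0\in\Pi\setminus V$.

Let $x_i$, $i\in I$, be the coordinates that do not vanish on $\Pi$. In its logarithmic affine span, $\Pi$ is defined by inequalities $m_j<1$, where the $m_j$ are Laurent monomials with positive coefficients. Let $\kappa$ be the minimum of the $x_i$ and of the $1-m_j$ on $\Pi$, and set $\kappa=0$ on $\partial\Pi$. For $\delta>0$, the set $\{\kappa\ge\delta\}$ is a compact subset of $\Pi$. So $\kappa$ is continuous and semialgebraic on $\bar\Pi$, with zero locus $\partial\Pi$.

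For $0<\delta<\kappa(x_0)$, the set $\{\kappa\ge\delta\}$ is a convex polytope in logarithmic coordinates. Its boundary is $\{\kappa=\delta\}$, and $x_0$ is an interior point. Push the points of $V$ in this polytope radially away from $x_0$ until they reach the boundary. They stay in $V$, because $\Pi\setminus V$ is convex and contains $x_0$. This is a strong deformation retraction of $V\cap\bar\Pi$ onto $V\cap\{\kappa\le\delta\}$.

A compact semialgebraic set has a triangulation on whose simplices a given continuous semialgebraic function is affine \cite[theorem~4.5]{Co}. Apply this to $\kappa$ on $V\cap\bar\Pi$, and take $\delta$ smaller than all the positive values of $\kappa$ at vertices. Then $V\cap\{\kappa\le\delta\}$ retracts along segments onto the full subcomplex $V\cap\{\kappa=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{retraction}]
Embed $X$ as a Zariski closed subspace of some $\D^d$. Apply Theorem~\ref{induction} to the trivial cover, with a set $\Ec$ containing equations of $X$ and lifts of the functions to be preserved. The homotopy preserves $X$, and the trace $\Sigma$ of the skeleton on $X$ is a monomial set. Every function on $X$ lifts to $\D^d$. Hence a) holds, and $\Sigma$ is a convex skeleton of $X$.

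Fix a stratification refining the partition (S2), and a semialgebraic triangulation compatible with it. Let $V$ be of the form $(*)$. By a), the homotopy preserves $V$, so it retracts $V$ onto $V\cap\Sigma$. This set is semialgebraic by (S1). For each cell $\Pi$, the set $\Pi\setminus V$ is defined by the inequalities $|f_j|<\eps_j$, so it is convex by (S2). Lemma~\ref{collapse} retracts $V\cap\Sigma$ onto the union $\Sigma(V)$ of the cells contained in $V$, which is a subcomplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Assume first that the hypotheses of Theorem~\ref{retraction} hold. Let $N$ be the number of cells in the stratification just used. There are at most $2^N$ possibilities for $\Sigma(V)$, whence b).

For a), let $a_0<\dots<a_p$ be the distinct values of $m_\Pi=\inf_\Pi\max_j|f_j|$, as $\Pi$ runs through the cells. By (S1), they lie in $\sqrt{|k^*|}\cup\{0\}$. The set $\Sigma(V_\eps)$ is the union of the cells with $m_\Pi\ge\eps$. If $\eps'\le\eps$ lie in the same interval, then $V_\eps$ and $V_{\eps'}$ have a common deformation retract. So their inclusion is a homotopy equivalence.

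Now let $k$ and $X$ be arbitrary. Let $\mathbf r=(r_1,\dots,r_m)$ be a polyradius which is free modulo $\sqrt{|k^*|}$, and let $k_{\mathbf r}$ be the associated field \cite[\S2.1]{Be1}. The space $X_{\mathbf r}=X\hat\otimes_kk_{\mathbf r}$ is the subset $\{|S_i|=r_i\text{ for all }i\}$ of affine $m$-space over $X$. Apply \eqref{inflate} to each variable $S_i$ in turn, with radius growing from $0$ to $r_i$. This is a strong deformation retraction of $X_{\mathbf r}$, over $X$, onto the image of the continuous section given by the Gauss points. So every subset of $X$ is homotopy equivalent to its preimage in $X_{\mathbf r}$, by the projection. The theorem for $X_{\mathbf r}$ thus implies it for $X$, with the $a_i$ in $R_{X_{\mathbf r}}\cup\{0\}$.

Over a nontrivially valued field, an affinoid algebra is strict as soon as its nonzero spectral norms lie in the divisible hull of the value group \cite[2.1.6]{Be1}. The spectral norm of $\sum f_\mu S^\mu$ on $X_{\mathbf r}$ is $\max|f_\mu|_{\sup}\,\mathbf r^\mu$. If $R_X\ne\{1\}$, take for $\mathbf r$ a basis of the finite-dimensional $\Q$-vector space $R_X/\sqrt{|k^*|}$. Then $X_{\mathbf r}$ is strict and $R_{X_{\mathbf r}}=R_X$, so we are done.

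If $R_X=\{1\}$, any single radius different from $1$ makes $X$ strict, and only the location of the $a_i$ remains to be checked. Assertion a) says that $V_\eps\subset V_{\eps'}$ is an equivalence whenever $[\eps',\eps)$ avoids $E=\{a_0,\dots,a_p\}$. Two multiplicatively independent radii give two such sets $E$ and $E'$, with $E\cap E'\subset\{0,1\}$. An interval $[\eps',\eps)$ avoiding $E\cap E'$ can be cut into intervals of the same shape, each avoiding $E$ or $E'$. So $E\cap E'$ works, or $\{0\}$ if this intersection is empty.
\end{proof}

\section{Components and cohomology}

In this last section, $k$ is an arbitrary complete ultrametric field. We start with the optimal bound for connected components.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $V_\eps=\{|f|\ge\eps\}$. Let $c(\eps)$ be its number of connected components, and $m(\eps)$ the number of Shilov points of $X$ that it contains. Every component contains such a point. This is \cite[proposition~1.2]{P2} for $\eps>0$, and it follows from the existence of idempotents for $\eps=0$.

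Let $\eps'\le\eps$. A component of $V_{\eps'}$ which misses $V_\eps$ contains a Shilov point outside $V_\eps$. Hence $c(\eps')-c(\eps)\le m(\eps')-m(\eps)$. The function $\tau=2m-c$ thus satisfies
$$\tau(\eps')-\tau(\eps)\ge m(\eps')-m(\eps)\ge0.$$
If $\tau(\eps')=\tau(\eps)$, then $m$ and $c$ are both unchanged. The map $\pi_0(V_\eps)\to\pi_0(V_{\eps'})$ is then onto, hence bijective. Now $\tau$ takes its values in $\{0,\dots,2s-1\}$.

The function $\tau$ is also continuous on the left: this is clear for $m$, and follows from Theorem~\ref{uniform} for $c$. Cut $\R_+$ where $\tau$ jumps. These points are values of $|f|$ at Shilov points, or points where $c$ jumps, and there are at most $2s-1$ of them. Intersecting this set with that of Theorem~\ref{uniform}, as at the end of the last proof, we may take the points in $R_X\cup\{0\}$.

For optimality, take $k$ algebraically closed and $\varpi\in k$ with $0<|\varpi|<1$. Choose $b_1,\dots,b_{s-1}\in k^\circ$ with distinct residues, and put
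$$X=\{x\in\D:|(T-b_i)(x)|\ge|\varpi|^{2s}\text{ for all }i\},\qquad f=\prod_{i=1}^{s-1}\frac{(T-b_i-\varpi^i)^2}{T-b_i}.$$
The space $X$ has $s$ Shilov points. The complement of the tree joining them is a union of open discs, so the usual retraction onto this tree is increasing. On the branch $\{\eta_{b_i,t}:|\varpi|^{2s}\le t\le1\}$, we have $|f|=\max(t,|\varpi|^i)^2/t$. As $\eps$ decreases, a component appears at each of the $s-1$ values $|\varpi|^{2i-2s}$, and another appears at $1$. Then two components merge at each of the $s-1$ values $|\varpi|^i$. These $2s-1$ values are distinct.
\end{proof}

Finally, the uniformity extends in cohomology to all compact spaces, and to intersections of superlevel sets. Here $H^*$ denotes sheaf cohomology of the underlying topological space.

\begin{cor}
Let $X$ be a compact Hausdorff $k$-analytic space and $n\ge1$. There is an integer $M$, depending only on $X$ and $n$, with the following property. Let $f_1,\dots,f_n\in\Os(X)$, and put $W_\eps=\bigcap_j\{|f_j|\ge\eps\}$. Then $H^*(W_\eps,\Z)$ is finitely generated, of rank at most $M$. Moreover, there is a set $E\subset\R_+$ with at most $M$ elements such that
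$$H^*(W_{\eps'},\Z)\to H^*(W_\eps,\Z)$$
is bijective whenever $\eps'\le\eps$ and $[\eps',\eps)$ avoids $E$.
\end{cor}

\begin{proof}
Say that a decreasing family of compact sets has complexity at most $M$ if it satisfies these conclusions. If three of the four families $S$, $S'$, $S\cap S'$, $S\cup S'$ have complexity at most $M$, the fourth has complexity at most $3M$. This follows from the Mayer--Vietoris sequence and the five lemma.

Let $X$ be affinoid. By Theorem~\ref{uniform}, the families $\{\max_j|g_j|\ge\eps\}$, for arbitrary finite sets of functions $g_j$, have bounded complexity. This class of families is stable under unions. The identity
$$(S_1\cap\dots\cap S_{n-1})\cup S_n=\bigcap_{i<n}(S_i\cup S_n)$$
then bounds the complexity of an intersection of $n$ of them, by induction on $n$.

In an affinoid space, an intersection of two affinoid domains is affinoid. So the result holds for a finite union of affinoid domains of an affinoid space, by induction on their number. In general, $X$ is a finite union of affinoid domains $X_1,\dots,X_l$. The set $X_l\cap(X_1\cup\dots\cup X_{l-1})$ is a finite union of affinoid domains of $X_l$, and we conclude by induction on $l$.
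\end{proof}

\end{document}
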